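\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Tingley's problem for cross-ratios and for isosceles triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bijection between the unit spheres of two Banach spaces which preserves the cross-ratios of distances extends to a real-linear isometry, unless both spaces are Hilbert spaces, where the classical M\"obius maps are the only further examples. We also prove that, in infinite dimensions, a bijection between unit spheres which sends isosceles triangles to isosceles triangles extends to a real-linear isometry. Neither result assumes that the map is continuous or preserves a single distance.
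\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

In 1987 Tingley \cite{tingley} asked whether a surjective isometry between the unit spheres of two Banach spaces is the restriction of a real-linear isometry. Behind this lies a broader question: how much must be known about a sphere in order to recover the space?

For a long time the problem was treated class by class. Mori and Ozawa \cite{moriozawa} settled it for unital $C^*$-algebras. Hatori, Oi and Shindo Togashi \cite{hot} settled it for pairs of uniform algebras, and Hatori \cite{hatori} then allowed the second space to be any complex Banach space. Banakh \cite{banakh} dealt with dimension two, and Nakamura and Tanaka \cite{nt} with all finite dimensions. In September 2026 a positive solution for all Banach spaces was given by OpenAI \cite{openai}. Kurik \cite{kurik} has since obtained a related theorem for non-expansive maps between unit balls which carry the sphere onto the sphere.

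The extension theorems for spheres just mentioned take the numerical values of the distances as given. In this paper we show that two much coarser structures already determine these values.

The first is the M\"obius structure, which remembers only the cross-ratios of distances. The sphere of a Hilbert space has a large group of M\"obius maps which are not isometries. We show that this never happens for another Banach space, of any dimension (Theorem \ref{main}), and that the statement is stable with an almost linear rate (Theorem \ref{stable}). The dichotomy resembles the theorem of Obata \cite{obata} and Lelong-Ferrand \cite{ferrand}, which singles out the round sphere among compact Riemannian manifolds by its conformal group. Here there is neither compactness nor smoothness. Foertsch and Schroeder \cite{fs} gave a different M\"obius characterization of round spheres, among compact spaces satisfying Ptolemy's inequality. In our setting that inequality has to be proved.

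The second structure is the relation ``$y$ and $z$ are equally far from $x$''. Vogt \cite{vogt} extended the Mazur--Ulam theorem to continuous surjections between normed spaces which preserve equality of distances. Theorem \ref{iso} is a counterpart for infinite-dimensional spheres, with no continuity assumption. We do not settle its finite-dimensional case; see Section \ref{sec9}.

Three earlier ideas enter the proofs. The conformal factor of a M\"obius map, and the relation between its largest and smallest values, are taken from Biswas \cite{biswas}, who works with compact antipodal spaces. Doubling an error by conjugating a reflection comes from the proofs of the Mazur--Ulam theorem in \cite{vogt,vaisala,nica}. The comparison of a space with its own tangents by strongly expanding maps is familiar from Bonk and Kleiner \cite{bk}. Our contribution is to show that the maps in question are isometries. For the passage from isometries to linear maps we quote \cite{openai}.

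\section{Rigidity of maps between unit spheres}\label{sec2}

In what follows $E$ and $F$ are real Banach spaces of dimension at least two; a complex space is regarded as a real one. Their unit spheres are $S(E)$ and $S(F)$. The \emph{cross-ratio} of four distinct points is
\[
[x,y,z,w]=\frac{\|x-z\|\,\|y-w\|}{\|x-w\|\,\|y-z\|}.
\]
A bijection $T:S(E)\to S(F)$ is a \emph{M\"obius map} if it preserves all cross-ratios. If $E$ is a Hilbert space and $\|a\|<1$, then
\[
m_a(x)=a+(1-\|a\|^2)\frac{x+a}{\|x+a\|^2}
\]
is a bijection of $S(E)$ with inverse $m_{-a}$. It is a M\"obius map because
\begin{equation}\label{ma}
\|m_a(x)-m_a(y)\|=\frac{(1-\|a\|^2)\,\|x-y\|}{\|x+a\|\,\|y+a\|}.
\end{equation}

\begin{theorem}\label{main}
Let $T:S(E)\to S(F)$ be a M\"obius map.
\begin{itemize}
\item[(i)] If $E$ is not a Hilbert space, then $T$ extends to a surjective real-linear isometry from $E$ onto $F$.
\item[(ii)] If $E$ is a Hilbert space, then so is $F$, and $T=U\circ m_a$ for a surjective real-linear isometry $U:E\to F$ and some $a\in E$ with $\|a\|<1$.
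\end{itemize}
In particular, two Banach spaces with M\"obius equivalent unit spheres are real-linearly isometric.
\end{theorem}

Put
\[
s(E)=\sup\{4-\|x+y\|^2-\|x-y\|^2: x,y\in S(E)\}\in[0,2].
\]
By a theorem of Schoenberg \cite{schoenberg}, $s(E)=0$ if and only if $E$ is a Hilbert space.

\begin{theorem}\label{stable}
For every $s>0$ there are $\varepsilon_0>0$ and $C>0$ with the following property. Let $s(E)\ge s$ and $0<\varepsilon\le\varepsilon_0$. Suppose that a bijection $T:S(E)\to S(F)$ changes each cross-ratio by a factor in $[e^{-\varepsilon},e^{\varepsilon}]$. Then
\[
\left|\log\frac{\|Tx-Ty\|}{\|x-y\|}\right|\le C\varepsilon\log\frac1\varepsilon
\]
for all distinct $x,y\in S(E)$.
\end{theorem}

\begin{theorem}\label{iso}
Let $E$ be infinite-dimensional. Suppose that a bijection $T:S(E)\to S(F)$ satisfies
\begin{equation}\label{isosceles}
\|x-y\|=\|x-z\|\quad\Longrightarrow\quad\|Tx-Ty\|=\|Tx-Tz\|
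\end{equation}
for all $x,y,z\in S(E)$. Then $T$ extends to a surjective real-linear isometry from $E$ onto $F$.
\end{theorem}

We quote the solution of Tingley's problem in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{openai}}]\label{tingley}
Every surjective isometry between the unit spheres of two nonzero real Banach spaces extends to a surjective real-linear isometry between the spaces.
\end{theorem}

Sections \ref{sec3} and \ref{sec4} contain the lemmas for Theorems \ref{main} and \ref{stable}, which are proved in Section \ref{sec5}. Sections \ref{sec6} and \ref{sec7} contain those for Theorem \ref{iso}, which is proved in Section \ref{sec8}.

\section{Doubling the conformal factor}\label{sec3}

\begin{definition}
Let $K\ge1$. A bijection $T:S(E)\to S(F)$ is \emph{$K$-M\"obius with factor} $\lambda:S(E)\to(0,\infty)$ if
\begin{equation}\label{factor}
K^{-1}\lambda(x)\lambda(y)\|x-y\|\le\|Tx-Ty\|\le K\lambda(x)\lambda(y)\|x-y\|
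\end{equation}
for all $x,y\in S(E)$. We then write $L=\sup\lambda$.
\end{definition}

The next two lemmas adapt arguments of \cite{biswas} to approximate maps of spaces which need not be compact.

\begin{lemma}\label{exist}
If a bijection $T:S(E)\to S(F)$ changes each cross-ratio by a factor in $[M^{-1},M]$, then it is $M^2$-M\"obius with some factor.
\end{lemma}
\begin{proof}
For distinct $x,a,b$ put
\[
\rho(a,b)=\frac{\|Ta-Tb\|}{\|a-b\|},\qquad m(x;a,b)=\frac{\rho(x,a)\rho(x,b)}{\rho(a,b)}.
\]
Replacing one of $a,b$ by a fourth point multiplies $m(x;a,b)$ by the factor by which $T$ changes a cross-ratio. Hence, for fixed $x$, any two values of $m(x;\cdot,\cdot)$ have ratio at most $M^2$. Let $\lambda(x)^2$ be one of these values. Since $m(x;y,a)\,m(y;x,a)=\rho(x,y)^2$, we get \eqref{factor} with $K=M^2$.
\end{proof}

\begin{lemma}\label{bounds}
Let $T$ be $K$-M\"obius with factor $\lambda$. Then $L<\infty$, and for every $x\in S(E)$
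\[
\lambda(x)\lambda(-x)\le K,\qquad \lambda(x)\,\lambda\bigl(T^{-1}(-Tx)\bigr)\ge K^{-1},\qquad \lambda(x)\ge(KL)^{-1}.
\]
\end{lemma}
\begin{proof}
Fix $a\in S(E)$. Every $x\in S(E)$ is at distance at least $1$ from $a$ or from $-a$. So \eqref{factor} gives $\lambda(x)\le2K/\min\{\lambda(a),\lambda(-a)\}$. Both spheres have diameter $2$. The first inequality is therefore the left half of \eqref{factor} with $y=-x$, and the second follows from the right half with $Ty=-Tx$. The third follows from the second.
\end{proof}

\begin{lemma}\label{double}
Let $T:S(E)\to S(F)$ be $K$-M\"obius with factor $\lambda$. For every $k\ge1$ there is a $K^{2^k}$-M\"obius map of $S(E)$ onto itself with a factor whose supremum $L_k$ satisfies
\[
\log L_k\ge2^k\left(\log L-\tfrac32k\log K\right).
\]
\end{lemma}
\begin{proof}
Put $T^\sharp x=T^{-1}(-Tx)$. This is an involution of $S(E)$. Apply \eqref{factor} to both sides of the equality $\|TT^\sharp x-TT^\sharp y\|=\|Tx-Ty\|$. We see that $T^\sharp$ is $K^2$-M\"obius with factor
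\[
\lambda^\sharp(x)=\lambda(x)/\lambda(T^\sharp x).
\]
For $p\in S(E)$, Lemma \ref{bounds} gives
\[
\lambda^\sharp\bigl(T^\sharp(-p)\bigr)=\frac{\lambda(T^\sharp(-p))}{\lambda(-p)}\ge\frac1{K\lambda(-p)^2}\ge\frac{\lambda(p)^2}{K^3}.
\]
Thus $\sup\lambda^\sharp\ge L^2/K^3$. Repeating the operation, with $L_0=L$, we obtain $K^{2^k}$-M\"obius maps such that
\[
\log L_{k+1}\ge2\log L_k-3\cdot2^k\log K.
\]
Divide by $2^{k+1}$ and sum over $k$.
\end{proof}

\section{Ptolemy's inequality on the sphere}\label{sec4}

For four points $x_1,\dots,x_4$ of a normed space consider the products
\[
\pi_1=\|x_1-x_2\|\|x_3-x_4\|,\quad \pi_2=\|x_1-x_3\|\|x_2-x_4\|,\quad \pi_3=\|x_1-x_4\|\|x_2-x_3\|.
\]
Let $P(x_1,\dots,x_4)$ be the least $\eta\ge0$ such that $\pi_i\le\pi_j+\pi_k+\eta$ whenever $\{i,j,k\}=\{1,2,3\}$. Ptolemy's inequality says that $P=0$.

In this section all constants in $O(\cdot)$ are absolute. We use three immediate facts.
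\begin{itemize}
\item[(P1)] $P$ is symmetric, invariant under translations and homogeneous of degree two. It vanishes when two of the points coincide.
\item[(P2)] If the quadruple has diameter $O(D)$ and each point is moved by $O(\delta)$, where $\delta\le D$, then $P$ changes by $O(D\delta)$.
\item[(P3)] A $K$-M\"obius map multiplies all three products by the same number $\prod_i\lambda(x_i)$, up to factors in $[K^{-2},K^2]$.
\end{itemize}

The following lemma is the heart of Theorem \ref{main}. Ptolemy's inequality is first obtained at a point of almost maximal expansion. This forces the sphere to be nearly flat at that point. Translations of the tangent hyperplane then spread the inequality to a small cap, and the map spreads it to the whole target sphere.

\begin{lemma}\label{ptolemy}
There is an absolute constant $C_0$ such that, for every $K$-M\"obius map $T:S(E)\to S(F)$,
\[
s(F)\le C_0\left(K-1+L^{-1}\right)^{1/9}.
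\]
\end{lemma}
\begin{proof}
It is enough to treat $K>1$. Put $\kappa=K-1+L^{-1}$ and $t=\kappa^{1/3}$. As $s(F)\le2$, we may assume that $\kappa$ is smaller than a suitable absolute constant.

Choose $p\in S(E)$ with $\lambda(p)\ge L/K$, and put $q=T(-p)$. By Lemma \ref{bounds}, $(KL)^{-1}\le\lambda(-p)\le K^2/L$. Hence
\begin{equation}\label{pq}
\|Tp-q\|\ge2K^{-3}.
\end{equation}
For $x\in S(E)$, the inequalities \eqref{factor} give $\lambda(x)\|x-p\|\le2K^2/L$ and $\|Tx-q\|\le2K^3\lambda(x)/L$. Therefore
\begin{equation}\label{north}
\|x-p\|\,\|Tx-q\|\le4K^5L^{-2}.
\end{equation}

\emph{Step 1. We have $P(p,x,y,z)=O(\kappa)$ for all $x,y,z\in S(E)$.}

If one of $x,y,z$ is within $L^{-1}$ of $p$, this follows from (P1) and (P2). Otherwise \eqref{pq} and \eqref{north} show that the distances from $Tp$ to $Tx$, $Ty$ and $Tz$ lie between $2-O(\kappa)$ and $2$. The triangle inequality for $Tx,Ty,Tz$ then gives
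\[
\pi_i\le(1+O(\kappa))(\pi_j+\pi_k)
\]
for the quadruple $(Tp,Tx,Ty,Tz)$. By (P3) the same holds for $(p,x,y,z)$. All products are at most $4$, and the claim follows.

\emph{Step 2. Let $\xi\in E^*$ satisfy $\|\xi\|=\xi(p)=1$, and let $H=\ker\xi$. Then}
\begin{equation}\label{flat}
1\le\|p+h\|\le1+O(t)\|h\|\qquad(h\in H,\ \|h\|\le t).
\end{equation}

The first inequality is clear. Let $x,x'\in S(E)$ be within $2t$ of $p$. Step 1 for $(p,-p,x,-x)$ gives
\[
\|x+p\|^2\ge4-\|x-p\|^2-O(\kappa)\ge4-O(t^2),
\]
and likewise for $x'$. Step 1 for $(p,-p,x,-x')$ now gives
\begin{equation}\label{sum}
2\|x+x'\|\ge\|x+p\|\|x'+p\|-\|x-p\|\|x'-p\|-O(\kappa)\ge4-O(t^2).
\end{equation}
Let $h\in H$ with $\|h\|=t$. Define $u,v\ge0$ by $1-u=\|p+h\|^{-1}$ and $1-v=\|p-h\|^{-1}$. The unit vectors $x=(1-u)(p+h)$ and $x'=(1-v)(p-h)$ are within $2t$ of $p$, and
\[
\|x+x'\|=\|(2-u-v)p+(v-u)h\|\le2-(1-t)(u+v).
\]
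By \eqref{sum} we have $u=O(t^2)$, so $\|p+h\|\le1+O(t^2)$. Convexity of the norm gives \eqref{flat} for shorter $h$.

\emph{Step 3. If $x_1,\dots,x_4\in S(E)$ are within $D\le t/4$ of $p$, then $P(x_1,\dots,x_4)=O(tD^2)$.}

First take $h_1,h_2,h_3\in H$ of norm at most $t$. By \eqref{flat}, each $p+h_i$ is within $O(t^2)$ of $S(E)$. Step 1 and (P2) give $P(0,h_1,h_2,h_3)=O(t^3)$. Translating and rescaling, we find that every quadruple in $H$ of diameter at most $R$ satisfies $P=O(tR^2)$.

Now let $x\in S(E)$ with $\|x-p\|\le D$. Write $x=(1-\beta)p+h$ with $h\in H$. Then $0\le\beta\le D$ and $\|h\|\le2D$. We may apply \eqref{flat} to $h/(1-\beta)$, which gives
\[
1=\|x\|\le1-\beta+O(t)\|h\|.
\]
So $\beta=O(tD)$, and $x$ is within $O(tD)$ of $p+h$. The claim follows from (P2).

\emph{Step 4. Conclusion.}

Put $\delta=t^{1/3}=\kappa^{1/9}$. Let $y_1,\dots,y_4\in S(F)$ be at distance at least $\delta$ from $q$. By \eqref{north}, their preimages are within $D=4K^5/(\delta L^2)$ of $p$. We have $D\le t/4$ because $L^{-1}\le t^3$. By Step 3, (P3) and $\lambda\le L$,
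\[
P(y_1,\dots,y_4)\le K^2L^4\,O(tD^2)+8(K^4-1)=O(t\delta^{-2})+O(\kappa)=O(\delta).
\]
As $S(F)$ is connected, it contains a point at distance $\delta$ from $q$. In an arbitrary quadruple, replace by this point every entry which is closer than $\delta$ to $q$. By (P2) we conclude that $P=O(\delta)$ for all quadruples in $S(F)$. Finally,
\[
4-\|y+z\|^2-\|y-z\|^2\le P(y,-y,z,-z)
\]
for $y,z\in S(F)$. Hence $s(F)=O(\delta)$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{stable}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{stable}]
Choose $\gamma\in(0,1/2]$ with $C_0(e^\gamma-1+e^{-1/\gamma})^{1/9}<s$, and put $\varepsilon_0=\gamma/4$. By Lemma \ref{exist}, $T$ is $K$-M\"obius with $K=e^{2\varepsilon}$.

Let $k\ge1$ be the largest integer with $2^k\log K\le\gamma$. Then $2^{-k}<4\varepsilon/\gamma$ and $k\le\log_2(1/\varepsilon)$. The $k$th map of Lemma \ref{double} is an $e^\gamma$-M\"obius map onto $S(E)$. Since $s(E)\ge s$, Lemma \ref{ptolemy} forces $\log L_k<1/\gamma$. Therefore
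\[
\log L\le\frac{2^{-k}}{\gamma}+3k\varepsilon\le\frac{4\varepsilon}{\gamma^2}+3\varepsilon\log_2\frac1\varepsilon .
\]
By \eqref{factor} and Lemma \ref{bounds},
\[
K^{-3}L^{-2}\le\frac{\|Tx-Ty\|}{\|x-y\|}\le KL^2
\]
for $x\ne y$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Schoenberg's theorem $s(E)>0$. Letting $\varepsilon\to0$ in Theorem \ref{stable}, we see that $T$ is an isometry. Now apply Theorem \ref{tingley}.

(ii) If $F$ were not a Hilbert space, then (i) applied to $T^{-1}$ would make $F$ linearly isometric to $E$, which is absurd. By Lemma \ref{exist}, $T$ is $1$-M\"obius with a factor $\lambda$. For $\mu=\lambda^{-2}$ this reads
\begin{equation}\label{lorentz}
\mu(x)\mu(y)\bigl(1-\langle Tx,Ty\rangle\bigr)=1-\langle x,y\rangle .
\end{equation}
Choose $y_0,y_1$ with $Ty_1=-Ty_0$. Put $y=y_i$ in \eqref{lorentz}, divide by $\mu(y_i)$, and add the two equations. We get $\mu(x)=\alpha+\langle x,b\rangle$, where
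\[
2\alpha=\frac1{\mu(y_0)}+\frac1{\mu(y_1)},\qquad 2b=-\frac{y_0}{\mu(y_0)}-\frac{y_1}{\mu(y_1)}.
\]
Equation \eqref{lorentz} for the pair $y_0,y_1$ gives $\alpha^2-\|b\|^2=1$. So $a=b/(\alpha+1)$ has norm less than $1$, and
\[
\mu(x)=\frac{\|x+a\|^2}{1-\|a\|^2}.
\]
By \eqref{ma}, $T\circ m_a^{-1}$ is a surjective isometry between the spheres. It preserves inner products, and so extends to a surjective real-linear isometry $U$.
\end{proof}

\section{The scale function}\label{sec6}

In Sections \ref{sec6}--\ref{sec8}, $E$ and $T$ are as in Theorem \ref{iso}. We use the monotonicity lemma \cite[Proposition 31]{msw}: when $y$ moves from $x$ to $-x$ along one half of the unit circle of a normed plane, $\|y-x\|$ is non-decreasing.

\begin{lemma}\label{apex}
Let $0<r<2$, and let $x,x'\in S(E)$ satisfy $\|x-x'\|<\min\{r,2-r\}$. Then there is $y\in S(E)$ with $\|y-x\|=\|y-x'\|=r$.
\end{lemma}
\begin{proof}
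We may assume that $x\ne x'$, so that $x$ and $x'$ are linearly independent. Choose $v$ outside their span. For $\theta,t\in[0,\pi]$ let $y(\theta,t)$ be the normalization of
\[
(\cos t)\,x+(\sin t)\bigl((\cos\theta)\,x'+(\sin\theta)\,v\bigr).
\]
The set $\Sigma=\{(\theta,t):\|y(\theta,t)-x\|=r\}$ is compact. By the monotonicity lemma its section over each $\theta$ is a non-empty interval. Hence $\Sigma$ is connected.

For $\theta=0$ the half-circle passes through $x'$. Since $\|x'-x\|<r$, a point $y$ given by $\Sigma$ comes after $x'$. So $\|y-x'\|\le\|y-x\|=r$.

For $\theta=\pi$ the half-circle passes through $-x'$. Since $\|-x'-x\|>r$, a point $y$ given by $\Sigma$ comes before $-x'$. Then $x$ lies between $y$ and $x'$ on an arc shorter than a half-circle. So $\|y-x'\|\ge\|y-x\|=r$.

By connectedness, $\|y-x'\|=r$ at some point of $\Sigma$.
\end{proof}

\begin{lemma}\label{scale}
There is a continuous function $\varphi:[0,2]\to[0,2]$ such that
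\[
\|Tx-Ty\|=\varphi(\|x-y\|)\qquad(x,y\in S(E)).
\]
Moreover $T$ is a uniform homeomorphism, $F$ is infinite-dimensional, and $T(-x)=-Tx$ for every $x\in S(E)$.
\end{lemma}
\begin{proof}
By \eqref{isosceles}, for each $x$ there is a function $\varphi_x$ on $[0,2]$ with $\|Tx-Ty\|=\varphi_x(\|x-y\|)$. Clearly $\varphi_x(r)=\varphi_y(r)$ if $\|x-y\|=r$. By Lemma \ref{apex}, for $0<r<2$ the value $\varphi_x(r)$ is locally constant in $x$. It is therefore a constant $\varphi(r)$. The same lemma and the triangle inequality give
\begin{equation}\label{two}
\varphi(s)\le2\varphi(r)\qquad(0<s<\min\{r,2-r\}).
\end{equation}

Suppose that $\varphi\ge c>0$ on $(0,2)$. Take an arc in $S(F)$ of diameter less than $c$. Distinct points of this arc have preimages at distance $2$. By \eqref{isosceles}, all the other points of the arc are equally far from any given one, which is impossible. Thus $\inf_{(0,2)}\varphi=0$. By \eqref{two}, $\varphi(s)\to0$ as $s\to0$, so $T$ is uniformly continuous.

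On a half-circle from $x$ to $-x$, the function $y\mapsto\|x-y\|$ is a quotient map onto $[0,2]$. Hence $\varphi_x$ is continuous on $[0,2]$, and $\varphi_x(2)$ does not depend on $x$ either. As $T$ is injective, $\varphi>0$ on $(0,2]$. It follows that $T^{-1}$ is uniformly continuous. In particular $S(F)$ is not compact, so $F$ is infinite-dimensional.

The map $V(Tx)=T(-x)$ is an isometric involution of $S(F)$ without fixed points. By Theorem \ref{tingley} it extends linearly to $F$. For every $y\in F$ the vector $y+Vy$ is fixed by $V$, so it is zero. Thus $T(-x)=-Tx$.
\end{proof}

\begin{lemma}\label{monotone}
The function $\varphi$ is an increasing homeomorphism of $[0,2]$. In particular $T^{-1}$ also satisfies the hypotheses of Theorem \ref{iso}, with scale function $\varphi^{-1}$.
\end{lemma}
\begin{proof}
We have $\varphi(0)=0$, and $\varphi(2)=2$ because $T$ is odd. By the monotonicity lemma, the set $\{y\in S(F):\|y-Tx\|\le\rho\}$ is connected for every $\rho\ge0$. So is its preimage under $T$. Hence $\varphi^{-1}([0,\rho])$ is an interval containing $0$, and $\varphi$ is non-decreasing.

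Suppose that $\varphi$ has a constant value $\rho>0$ on a non-degenerate interval. If $\rho=2$, then $\varphi=2$ near $2$. By oddness, $\|y+y'\|=2$ for all sufficiently close $y,y'\in S(F)$. A unit circle in $F$ would then be locally straight at each of its points, which is impossible.

If $\rho<2$, then $\|y-y'\|=\rho$ on a non-empty open set of pairs in $S(F)\times S(F)$. Take such a pair and pass to the plane which it spans. After a small move we may assume that $y$ and $y'$ are smooth points of its unit circle. Let $\xi$ be a norm-one functional on the plane with $\xi(y-y')=\rho$. On the circle, $\xi$ has a local maximum at $y$ and a local minimum at $y'$. So it annihilates both tangent directions, and $|\xi(y)|=|\xi(y')|=1$. This gives $\rho\in\{0,2\}$, a contradiction.
\end{proof}

\begin{lemma}\label{slope}
The limit $c=\lim_{s\to0}\varphi(s)/s$ exists, and $0<c<\infty$.
\end{lemma}
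\begin{proof}
Let $c$ be the lower limit, and suppose first that $c<\infty$. Choose $\sigma_n\to0$ with $\varphi(\sigma_n)/\sigma_n\to c$, and let $\varepsilon>0$. Near a smooth point of a unit circle in $E$ there is an arc on which the length of every subarc is at most $1+\varepsilon$ times its chord.

For small $s>0$ take a subarc with chord $s$. Walk along it in steps of chord $\sigma_n$. There are at most $(1+\varepsilon)s/\sigma_n$ full steps, and the remaining chord is at most $\sigma_n$. Hence
\[
\varphi(s)\le(1+\varepsilon)s\,\frac{\varphi(\sigma_n)}{\sigma_n}+\varphi(\sigma_n).
\]
Letting $n\to\infty$ we get $\varphi(s)\le(1+\varepsilon)cs$ for small $s$. So $c>0$ and the limit exists.

If $c=\infty$, then $\varphi^{-1}(s)/s\to0$. This contradicts what we have just proved, applied to $T^{-1}$.
\end{proof}

\section{Iterating the scale function}\label{sec7}

Since $T$ acts between different spaces, it cannot be iterated. We shall nevertheless realize every iterate of $\varphi$ as a distance function. The tangent hyperplanes provide a way back from $F$ to $E$.

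\begin{lemma}\label{hyper}
Let $Z$ be a finite-dimensional subspace of $F$. Let $y$ be a smooth point of $S(Z)$, with supporting functional $\xi\in Z^*$. Then for every $\varepsilon>0$ there is a linear map $J:\ker\xi\to E$ with $\|h\|\le\|Jh\|\le(1+\varepsilon)\|h\|$.
\end{lemma}
\begin{proof}
For $h\in\ker\xi$ put $y_n(h)=(y+h/n)/\|y+h/n\|$. By smoothness, $y_n(h)=y+h/n+o(1/n)$. Let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Let $W(h)$ be the element of the ultrapower $E_{\mathcal U}$ represented by the sequence
\[
cn\bigl(T^{-1}y_n(h)-T^{-1}y\bigr).
\]
By Lemma \ref{slope} this sequence is bounded, and
\[
\|W(h)-W(h')\|=\lim_ncn\,\varphi^{-1}\bigl(\|y_n(h)-y_n(h')\|\bigr)=\|h-h'\|.
\]
A separable Banach space which embeds isometrically into a Banach space also embeds into it by a linear isometry \cite[Corollary 3.3]{gk}. Thus $\ker\xi$ is linearly isometric to a finite-dimensional subspace of $E_{\mathcal U}$. Such a subspace embeds into $E$ with distortion arbitrarily close to $1$.
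\end{proof}

Let $\mathbb S^N$ be the Euclidean unit sphere in $\mathbb R^{N+1}$, with the distance $|a-b|$.

\begin{definition}
A continuous function $f:[0,2]\to[0,2]$ with $f(0)=0$ is \emph{realized in $E$} if for all $N\ge1$ and $\varepsilon>0$ there is an odd map $u:\mathbb S^N\to S(E)$, not necessarily continuous, such that
\begin{equation}\label{real}
\bigl|\,\|u(a)-u(b)\|-f(|a-b|)\,\bigr|\le\varepsilon\qquad(a,b\in\mathbb S^N).
\end{equation}
\end{definition}

We need two classical theorems; see \cite[Chapter 12]{bl}. Dvoretzky's theorem implies that the identity function is realized in every infinite-dimensional Banach space. Milman's theorem says that, given $N$, $\Lambda$ and $\varepsilon>0$, there is $n$ such that every $\Lambda$-Lipschitz real function on $\mathbb S^n$ has oscillation at most $\varepsilon$ on some great $N$-dimensional subsphere.

\begin{lemma}\label{back}
A function which is realized in $F$ is realized in $E$.
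\end{lemma}
\begin{proof}
Let $f$ be realized in $F$. Fix $N$ and a small $\varepsilon>0$. Choose $\Lambda$ with $f(t)\le\varepsilon+\Lambda t$ on $[0,2]$, and take $n$ from Milman's theorem. There is an odd map $u:\mathbb S^n\to S(F)$ which satisfies \eqref{real} and has finite range. Indeed, start with the error $\varepsilon/2$, and precompose with an odd map onto a fine symmetric finite net which moves points only slightly.

Let $Z$ be a finite-dimensional subspace containing the range of $u$. Choose $y$, $\xi$ and $J$ as in Lemma \ref{hyper}. The odd function $g=\xi\circ u$ satisfies
\[
|g(a)-g(b)|\le2\varepsilon+\Lambda|a-b|.
\]
So the $\Lambda$-Lipschitz function $a\mapsto\inf_b(g(b)+\Lambda|a-b|)$ lies between $g-2\varepsilon$ and $g$. Hence $g$ has oscillation at most $3\varepsilon$ on some great $N$-dimensional subsphere. As $g$ is odd, $|g|\le2\varepsilon$ there.

On this subsphere put $w(a)=u(a)-g(a)y$. Then $w$ is odd, takes values in $\ker\xi$, and is within $2\varepsilon$ of $u$. The odd map $a\mapsto Jw(a)/\|Jw(a)\|$ takes values in $S(E)$. It satisfies \eqref{real} with $\varepsilon$ replaced by an absolute multiple of $\varepsilon$.
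\end{proof}

\begin{lemma}\label{iterate}
For every $k\ge1$ the $k$th iterate $\varphi^k$ satisfies
\[
\bigl|\varphi^k(|a-b|)-\varphi^k(|a-b'|)\bigr|\le\varphi^k(|b-b'|)\qquad(a,b,b'\in\mathbb S^1).
\]
\end{lemma}
\begin{proof}
Suppose that $f$ is realized in $E$. Since $T$ is odd and $\varphi$ is uniformly continuous, composition with $T$ shows that $\varphi\circ f$ is realized in $F$. By Lemma \ref{back} it is realized in $E$. Starting from the identity function, we find that every $\varphi^k$ is realized in $E$. Apply the triangle inequality to $u(a),u(b),u(b')$ and let $\varepsilon\to0$ in \eqref{real}.
\end{proof}

\section{Proof of Theorem \ref{iso}}\label{sec8}

\begin{proof}[Proof of Theorem \ref{iso}]
For every $s$ we have $\varphi(s)\le s$ or $\varphi^{-1}(s)\le s$. By Lemma \ref{monotone} we may replace $T$ by $T^{-1}$. So we may assume that $\varphi(s_n)\le s_n$ for a sequence of positive numbers $s_n\to0$. Then $\varphi^k(s)\le s_n$ for all $k$ and all $s\le s_n$.

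Fix $a\in\mathbb S^1$. The map $b\mapsto|a-b|$ is a homeomorphism from a closed half-circle starting at $a$ onto $[0,2]$. Lemma \ref{iterate} therefore shows that the functions $\varphi^k$ are equicontinuous on $[0,2]$.

Since $\varphi$ is increasing, the sequence $(\varphi^k(r))_k$ is monotone for each $r$. It converges to a fixed point $\Phi(r)$ of $\varphi$. By equicontinuity $\Phi$ is continuous. As $\Phi(0)=0$ and $\Phi(2)=2$, the range of $\Phi$ is all of $[0,2]$. Thus every point is fixed by $\varphi$, and $T$ is an isometry. Theorem \ref{tingley} completes the proof.
\end{proof}

\section{Remarks}\label{sec9}

The two main theorems can be combined.

\begin{corollary}
Suppose that $E$ is infinite-dimensional and $F$ is not a Hilbert space. Let $T:S(E)\to S(F)$ be a bijection such that
\[
\|Tx-Ty\|=\lambda(x)\lambda(y)\,\varphi(\|x-y\|)\qquad(x\ne y)
\]
for some positive functions $\lambda$ and $\varphi$. Then $T$ extends to a surjective real-linear isometry.
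\end{corollary}
\begin{proof}
The involution $V(Tx)=T(-x)$ of $S(F)$ is $1$-M\"obius with factor $\lambda(-x)/\lambda(x)$ at $Tx$. By Theorem \ref{main} it extends to a linear isometry, so this factor is identically $1$. Having no fixed point on $S(F)$, $V$ is minus the identity. Hence $2=\|Tx-T(-x)\|=\lambda(x)^2\varphi(2)$, and $\lambda$ is constant. Now Theorem \ref{iso} applies.
\end{proof}

A uniform algebra $A\ne\mathbb C$ is not a Hilbert space, since by \cite[Lemma 4.1]{hot} it contains a unit vector $g$ with $\|1+g\|=\|1-g\|=2$. So every M\"obius map from $S(A)$ onto the sphere of a uniform algebra is an isometry. It therefore has the weighted composition form described in \cite[Theorem 2.1]{hot}. This conclusion does not depend on \cite{openai}.

Surjectivity cannot be omitted from the main theorems. The map $x\mapsto(x/2,1)$ from $S(E)$ into the sphere of $E\oplus_\infty\mathbb R$ preserves cross-ratios and isosceles triangles, but it is not an isometry.

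In Theorem \ref{stable} some restriction on $\varepsilon$ is necessary. If $E$ is isomorphic to a Hilbert space, the maps $m_a$ can be transported to $S(E)$ by radial projection. The resulting maps change cross-ratios by uniformly bounded factors, while their Lipschitz constants are unbounded. We do not know whether the logarithm in that theorem can be removed.

Theorem \ref{iso} is false in dimension two. On the unit circle of $\mathbb C$ we have $|x-y|=|x-z|$ if and only if $y=z$ or $yz=x^2$. Every automorphism of the circle group preserves this relation, and there are discontinuous automorphisms. We expect the theorem to hold in each finite dimension greater than two. Our proof does not give this, because it relies on Euclidean sections of arbitrarily large dimension.

\end{document}
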